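\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\s}{\overline\sigma}
\newcommand{\ad}{{\rm ad}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lms}{\longmapsto}

\begin{document}

\title{A Freiheitssatz for the depth graded motivic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

{\bf An outline}. The Lie algebra of the category of mixed Tate motives over
$\Z$ is free. The leading terms of its generators for the depth filtration
satisfy quadratic relations, one for each cusp form in a basis. The
Broadhurst--Kreimer conjecture, in the form given to it by Brown, predicts
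that they satisfy no other relations.

We do not prove this conjecture in full. We prove it, in all weights and
depths, for the subalgebra generated by any $k+1$ generators of weight at
least $k$, and in particular by any four generators. Such a subalgebra is
free, with one exception. The exception is generated in the weights
$3,5,7,9$, and its only relation is the one attached to the cusp form of
weight $12$.

The same method gives free subalgebras in two other settings where cusp forms
produce relations: the cyclotomic Lie algebras of arbitrary level, and the
Lie algebra of derivations attached to the Eisenstein series.

\vskip 2mm
{\bf 1. The relations between the depth one generators}. For an odd $k\geq 3$
set
$$
\s_k := \ad(e_0)^{k-1}(e_1)\ \in\ {\rm Lie}(e_0,e_1).
$$
The {\it weight} of a Lie polynomial is its total degree, and the {\it depth}
is its degree in $e_1$. Let $\mathfrak d$ be the Lie algebra generated by the
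$\s_k$ under the Ihara bracket, which is recalled in s.\ 2.1. It is the
subalgebra of the depth graded motivic Lie algebra generated by the elements
of depth one [Br2].

The relations of depth two are known by the work of Ihara and Takao [Ih],
Goncharov [G2] and Schneps [S], see also [GKZ]. For a skew-symmetric array
$c_{m,n}$ one has $\sum c_{m,n}\{\s_m,\s_n\}=0$ if and only if
$P(x,y):=\sum c_{m,n}x^{m-1}y^{n-1}$ satisfies
\begin{equation}\label{period}
P(x,y)+P(x-y,x)-P(x-y,y)=0.
\end{equation}
The space of such relations in the weight $w$ has the same dimension as the
space of cusp forms of weight $w$ for $SL_2(\Z)$. The first relation comes
from $x^2y^2(x^2-y^2)^3$:
\begin{equation}\label{IT}
\{\s_3,\s_9\}=3\{\s_5,\s_7\}.
\end{equation}
The following statement is a part of Brown's form [Br2] of the conjecture of
Broadhurst and Kreimer [BK].

\begin{conjecture}\label{conj}
All relations between the generators $\s_k$ of $\mathfrak d$ follow from the
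relations of depth two.
\end{conjecture}

The earlier results known to us are concerned with small depth or small
weight. See [G2] and [Br3] for the depth three, and [Ta] for the depth four.
Brown proved [Br1] that lifts of the $\s_k$ to the motivic Lie algebra
generate a free Lie algebra. As (\ref{IT}) shows, this freeness does not pass
to the leading terms.

For a set $S$ of odd integers $\geq 3$ denote by $\mathfrak d_S$ the
subalgebra generated by $\s_n$, $n\in S$. Here is our main result.

\begin{theorem}\label{main}
Let $k\geq 3$ be odd. Let $S$ be a set of at most $k+1$ odd integers, each of
them $\geq k$.

a) If $S\neq\{3,5,7,9\}$, then $\mathfrak d_S$ is freely generated by
$\s_n$, $n\in S$.

b) If $S=\{3,5,7,9\}$, then $\mathfrak d_S$ is defined by the single relation
(\ref{IT}).
\end{theorem}

{\bf Remark}. The bound $k+1$ is within a factor of two of the best possible
one. Indeed, write $k=2m+1$. There are $m$ independent relations of weight
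$12m$. A non zero linear combination of them involves none of the $m-1$
generators of weight $<k$. It is a relation between the $2k-2$ generators of
the weights $k,k+2,\dots,5k-6$.

\begin{corollary}\label{cor}
a) Any three of the $\s_k$ generate a free Lie algebra. Every relation
between any four of them follows from the relations of depth two.

b) Conjecture \ref{conj} holds in the weight $w$ and depth $r$ whenever
$w\leq 3r+6$.

c) The dimension of the space of motivic multiple zeta values of weight $w$
and depth $r$, modulo $\zeta(2)$ and lower depth, is at least the coefficient
of $s^wt^r$ in
\begin{equation}\label{series}
\frac{1}{1-(s^3+s^5+s^7+s^9)\,t+s^{12}t^2}.
\end{equation}
\end{corollary}

{\bf 2. The cyclotomic Lie algebras}. Let $N\geq 1$. The Lie algebra of the
category of mixed Tate motives over $\Q(\mu_N)$ acts on the de Rham torsor of
paths from $0$ to $1$ on ${\mathbb G}_m-\mu_N$. Its image is the cyclotomic
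Lie algebra of level $N$. According to Deligne and Goncharov
([DG], Theorem 6.8), for $N\geq 3$ it has $\varphi(N)/2$ generators in each
weight $n\geq 2$, and their depth one parts are linearly independent. There
are also generators of weight one.

The cyclotomic Lie algebra is free for $N=1$ [Br1], for $N=2,3,4,8$ [D], and
for the powers of $2$ and of $3$ [H]. It is not free for a prime $N\geq 5$
[G2]. The next theorem holds at every level.

\begin{theorem}\label{cyc}
Let $N\geq 1$ and $k\geq 2$. Let $S$ be a set of integers $\geq k$ containing
at most $k-1$ even and at most $k-1$ odd numbers. Consider a family of
homogeneous elements of the cyclotomic Lie algebra of level $N$, with weights
in $S$, whose depth one parts are linearly independent. Then these elements
freely generate a free Lie algebra, and so do their depth one parts.
\end{theorem}

For example, one can take all the generators of the weights
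$k,k+1,\dots,3k-3$.

\vskip 2mm
{\bf 3. The Eisenstein derivations}. Let ${\mathbb L}$ be the free Lie
algebra over $\Q$ on two letters $a,b$. For each even $k\geq 4$ there is a
unique derivation $\varepsilon_k$ of ${\mathbb L}$, homogeneous of degree
$k$, such that ([Ts], [P])
$$
\varepsilon_k(a)=\ad(a)^k(b),\qquad \varepsilon_k([a,b])=0.
$$
Define $\varepsilon_0$ by $a\lms b$, $b\lms 0$, and set
$\varepsilon_k^{(j)}:=\ad(\varepsilon_0)^j(\varepsilon_k)$. It vanishes for
$j>k-2$. These derivations describe the monodromy of the unipotent
fundamental group of a punctured elliptic curve. Pollack [P] found relations
between them attached to cusp forms, and Hain and Matsumoto [HM] gave a
motivic explanation of these relations. We show that every relation must
involve at least two different weights.

\begin{theorem}\label{ell}
For each even $k\geq 4$ the derivations $\varepsilon_k^{(j)}$,
$0\leq j\leq k-2$, freely generate a free Lie algebra.
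\end{theorem}

{\bf 4. The method}. Goncharov's formula for the coproduct of iterated
integrals ([G1], [G3]) makes each generator act on words by inserting one
letter in all possible places. If the insertion at one end dominates the
others, then the generators are free. Deligne [D] and Hirose [H] obtain such
a domination $2$-adically or $3$-adically, from the distribution relations.
The strategy of reducing to a dominant term is theirs.

Our domination comes from a different source, and takes place in
characteristic zero. We encode words by polynomials, and let all the
variables except the first one approach each other. A generator of large
weight gives a small contribution when it is inserted between two close
variables. This is enough for Theorem \ref{cyc}. For $k+1$ generators of
level one a new relation appears in the limit. We show that it is broken two
orders later, unless a certain ratio is equal to $1$. This ratio is at most
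$(3k-1)/2^k$, and so it can be equal to $1$ only for $k=3$.

\vskip 2mm
{\bf 5. The structure of the paper}. In section 2 we describe the action on
polynomials and prove Theorem \ref{cyc}. Section 3 contains the proofs of
Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{ell} is proved in
section 4.

\section{The action on words and its leading part}

{\bf 1. The Ihara action}. Let $T$ be the free associative algebra over $\Q$
on the letters $e_0$ and $e_a$, $a\in\mu_N$. The depth of a word is the
number of its letters different from $e_0$. For a Lie polynomial $\psi\in T$
let $\psi_a$ be obtained from $\psi$ by the substitution $e_0\lms e_0$,
$e_b\lms e_{ab}$. Define a derivation $\delta_\psi$ of $T$ and an operator
$\partial_\psi$ by
\begin{equation}\label{ihara}
\delta_\psi(e_0)=0,\qquad \delta_\psi(e_a)=[\psi_a,e_a],\qquad
\partial_\psi(g):=\delta_\psi(g)+g\psi .
\end{equation}
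Evaluating on the letters one checks that
\begin{equation}\label{bracket}
[\partial_\psi,\partial_{\psi'}]=\partial_{\{\psi,\psi'\}},\quad
[\delta_\psi,\delta_{\psi'}]=\delta_{\{\psi,\psi'\}},\quad\mbox{where}\quad
\{\psi,\psi'\}:=\delta_\psi\psi'-\delta_{\psi'}\psi-[\psi,\psi'].
\end{equation}
This is the Ihara bracket, up to an overall sign which depends on the
conventions. Since $\partial_\psi(1)=\psi$, the map $\psi\lms\partial_\psi$
is injective.

We use two facts about motives.

i) An element $\sigma$ of the cyclotomic Lie algebra acts on the torsor of
paths by $\partial_\psi$, where $\psi=\sigma(1)$ is a Lie polynomial. This is
the infinitesimal form of Goncharov's coproduct formula ([G1], Theorem 6.4;
[G3], Theorem 1.2; see also [DG], section 5). The words are read here from
$0$ to $1$.

ii) If $\sigma$ has weight $n\geq 2$, then the depth one part of $\psi$ is
\begin{equation}\label{depthone}
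\sum_{a\in\mu_N}\phi(a)\,\ad(e_0)^{n-1}(e_a),\qquad\mbox{where}\quad
\phi(a^{-1})=(-1)^{n-1}\phi(a).
\end{equation}
The parity condition is the inversion relation for the polylogarithms at
roots of unity ([DG], Theorem 6.8).

\vskip 2mm
{\bf 2. Polynomials}. We encode the word
$e_0^{n_0}e_{a_1}e_0^{n_1}\cdots e_{a_r}e_0^{n_r}$ by the monomial
$y_0^{n_0}\cdots y_r^{n_r}$ placed at the point $(a_1,\dots,a_r)$. So an
element of depth $r$ is a function $g(a_1,\dots,a_r;y_0,\dots,y_r)$ on
$\mu_N^r$ with polynomial values. The element (\ref{depthone}) becomes
$f(a_1,y_0-y_1)$, where $f(a,x):=\phi(a)x^{n-1}$.

Let $f(a,x)$ be any function on $\mu_N$ with values in $\Q[x]$, and $\psi$
the corresponding Lie polynomial of depth one. Put $a_{r+1}:=1$. For $g$ of
depth $r-1$ the definition (\ref{ihara}) reads
\begin{align}\label{action}
(\partial_\psi g)(a_1,\dots,a_r;y_0,\dots,y_r)
&=\sum_{i=1}^{r}f\Bigl(\frac{a_i}{a_{i+1}},\,y_{i-1}-y_i\Bigr)\,
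g(\dots\widehat a_i\dots;\dots\widehat y_i\dots)\nonumber\\
&-\sum_{i=2}^{r}f\Bigl(\frac{a_i}{a_{i-1}},\,y_{i-1}-y_i\Bigr)\,
g(\dots\widehat a_i\dots;\dots\widehat y_{i-1}\dots).
\end{align}
The first sum accounts for the insertions just before a letter $e_a$ and at
the end of the word. The second accounts for the insertions just after such a
letter.

The variable $y_0$ is never omitted in (\ref{action}). Therefore the
substitution
$$
y_0=1,\qquad y_i=-w_i\quad (i\geq 1)
$$
defines a quotient $M=\oplus_{r\geq 0}M_r$ of $T$ on which these operators
act. Here $M_r$ is the space of functions on $\mu_N^r$ with values in
$\Q[w_1,\dots,w_r]$. Denote by $A_f$ the operator on $M$ induced by
$\partial_\psi$. It depends linearly on $f$. We split it as
\begin{equation}\label{split}
A_f=L_f+D_f,\qquad
L_fg:=f(a_1/a_2,\,1+w_1)\cdot g(a_2,\dots,a_r;w_2,\dots,w_r).
\end{equation}
Each of the terms which make up $D_f$ contains a factor
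$f(\,\cdot\,,w_i-w_{i-1})$.

The {\it degree} of an element of $M$ is its total degree in the variables
$w_i$. We shall use the following observations constantly.

{\it If $f$ vanishes to the order $j$ at $x=1$, then $L_f$ raises the degree
by at least $j$. If $f$ vanishes to the order $d$ at $x=0$, then $D_f$ raises
the degree by at least $d$.}

\vskip 2mm
{\bf 3. Three lemmas}. Every operator considered below is a finite sum of
homogeneous ones. Its {\it leading part} is the non zero homogeneous
component of the smallest degree.

\begin{lemma}\label{lead}
Let $v\in M$ be homogeneous. Consider a set of words $u$ in certain
operators, and let $u^0$ be the same words in their leading parts. If the
vectors $u^0v$ are linearly independent, then so are the vectors $uv$.
\end{lemma}

{\bf Proof}. The vector $u^0v$ is homogeneous, and $uv-u^0v$ is a sum of
terms of greater degree. So the part of the lowest degree of a non trivial
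relation between the $uv$ is a non trivial relation between the $u^0v$.

\begin{lemma}\label{free}
Let $B_1,\dots,B_m$ be operators sending $M_r$ to $M_{r+1}$ for all $r$.

a) If for each $r$ the $m^r$ words of length $r$ in these operators are
linearly independent, then they freely generate a free associative algebra,
and hence a free Lie algebra.

b) Suppose that $\sum B_ig_i=0$ implies $g_1=\dots=g_m=0$. Then the vectors
obtained by applying all words in the $B_i$ to $1\in M_0$ are linearly
independent.
\end{lemma}

{\bf Proof}. Words of different lengths shift $r$ by different amounts, and a
free Lie algebra embeds into the free associative algebra. This gives a). The
part b) follows by induction on the length.

\begin{lemma}\label{jets}
Let $n_1,\dots,n_m$ be distinct non negative integers. The span of
$x^{n_1},\dots,x^{n_m}$ has a basis $f_0,\dots,f_{m-1}$ such that
$f_j(1+w)=w^j+O(w^m)$.
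\end{lemma}

{\bf Proof}. The determinant of the matrix $\binom{n_i}{j}$, $0\leq j<m$, is
a non zero multiple of the Vandermonde determinant.

\vskip 2mm
{\bf 4. Proof of Theorem \ref{cyc}}. Apply Lemma \ref{jets} to the exponents
$n-1$, first for the odd and then for the even $n\in S$. We get two families
of polynomials $f_j^+$ and $f_j^-$, with $j\leq k-2$. All of them vanish to
the order at least $k-1$ at $x=0$. Let $\{\phi^+\}$ and $\{\phi^-\}$ be bases
in the spaces of even and odd functions on $\mu_N$.

Let $f=\phi^{\pm}(a)f_j^{\pm}(x)$. Then $D_f$ raises the degree by at least
$k-1>j$. So the leading part of $A_f$ is
$$
g\ \lms\ \phi^{\pm}(a_1/a_2)\,w_1^j\cdot g(a_2,\dots,a_r;w_2,\dots,w_r).
$$
The functions $\phi^{\pm}(a)w^j$ are linearly independent. Varying $a_1$ and
$w_1$, with the other variables fixed, we see that the leading parts satisfy
the assumption of Lemma \ref{free}b). By Lemmas \ref{lead} and \ref{free}a)
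the operators $A_f$ generate a free associative algebra. The same is then
true for any linearly independent family in the span of these $f$. By
(\ref{depthone}) this span contains all the depth one parts of weights in
$S$. This proves the statement about the depth one parts.

An element $\sigma$ of the family acts on $T$ by the operator of its depth
one part, plus operators raising the depth by at least two. So the shortest
monomials in a relation between the $\sigma$'s would give a relation between
their depth one parts. The theorem is proved.

\section{The level one}

In this section $N=1$. So $M_r=\Q[w_1,\dots,w_r]$, and $M$ is the tensor
algebra of $\Q[w]$. All the polynomials $f(x)$ are even. The operator $L_f$
is the left multiplication by $f(1+w)$ in $M$, and $D_f$ is the derivation
\begin{equation}\label{Df}
(D_fg)(w_1,\dots,w_{r+1})=\sum_{i=1}^{r}f(w_i-w_{i+1})
\Bigl(g(\dots\widehat w_{i+1}\dots)-g(\dots\widehat w_i\dots)\Bigr).
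\end{equation}

{\bf 1. The limiting operators}. Fix an even $d\geq 2$. Let $E_j$,
$0\leq j\leq d$, be the left multiplication by $w^j$. Set $D:=D_{x^d}$. Let
$Y$ be the left multiplication by
$$
y:=w_1^{d+1}w_2-w_1w_2^{d+1}\ \in\ M_2 .
$$
Notice that $g\in M_r$, $r\geq 1$, is independent of $w_1$ if and only if
$g\in E_0M$.

\begin{lemma}\label{top}
Let $r\geq 1$, $g\in M_r$ and $h\in M_{r-1}$. Suppose that $Dg+Yh$ has degree
at most $d$ in $w_1$. Then $g$ and $Dg$ are independent of $w_1$, and $h=0$.
\end{lemma}

{\bf Proof}. The degree of $Yh$ in $w_1$ is at most $d+1$, and the
coefficient of $w_1^{d+1}$ is $w_2\,h(w_3,\dots,w_{r+1})$.

Suppose that $g$ has degree $m\geq 1$ in its first variable, with the top
coefficient $g_m$. The terms of (\ref{Df}) with $i\geq 2$ have degree at most
$m$ in $w_1$. The term $i=1$ is
$$
(w_1-w_2)^d\bigl(g(w_1,w_3,\dots)-g(w_2,w_3,\dots)\bigr).
$$
So the coefficient of $w_1^{d+m}$ in $Dg$ is $g_m(w_3,\dots,w_{r+1})$. It is
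non zero and independent of $w_2$. Hence it cannot be cancelled by $Yh$,
which is a contradiction.

Thus $g$ is independent of $w_1$. Then the term $i=1$ vanishes, and $Dg$ is
independent of $w_1$ as well. The coefficient of $w_1^{d+1}$ now gives $h=0$.
The lemma is proved.

\vskip 2mm
Consider the words in the letters $E_0,\dots,E_d,D,Y$. The letter $Y$ has
{\it length} two, and the other letters have length one. Say that a word is
{\it admissible} if it has no factor $DE_0$. Let $v:=w_1\in M_1$.

\begin{proposition}\label{indep}
The vectors $uv$, where $u$ runs through the admissible words, are linearly
independent.
\end{proposition}

{\bf Proof}. Let $U_r\subset M_{r+1}$ be the span of the vectors $uv$ for the
admissible $u$ of length $r$, and $U_{-1}:=0$. Let $U'_r$ be the span of
those for which $u$ does not begin with $E_0$. We prove by induction on $r$
that the vectors spanning $U_r$ are linearly independent, and that
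\begin{equation}\label{ind}
U'_r\cap E_0M=0 .
\end{equation}
For $r=0$ both statements are clear.

Suppose that
\begin{equation}\label{rel}
E_0g_0+E_1g_1+\dots+E_dg_d+Dg+Yh=0,
\end{equation}
where $g_0\in M_{r+1}$ is arbitrary, $g_1,\dots,g_d\in U_r$, $g\in U'_r$ and
$h\in U_{r-1}$. Lemma \ref{top} shows that $h=0$ and $g\in E_0M$. So $g=0$ by
(\ref{ind}). The coefficients of the powers of $w_1$ now give
$g_0=\dots=g_d=0$.

Sorting the admissible words of length $r+1$ by their first letter, we write
any linear relation between the corresponding vectors in the form
(\ref{rel}). By the above and the induction assumption it is trivial. Since
$g_0$ was arbitrary, we also get (\ref{ind}) for $r+1$. The proposition is
proved.

\vskip 2mm
Two occurrences of $DE_0$ in a word cannot overlap. So by inclusion and
exclusion the generating series of the admissible words, counted by the
length, is
\begin{equation}\label{count1}
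\frac{1}{1-(d+2)t-t^2+t^2}=\frac{1}{1-(d+2)t}.
\end{equation}
For the admissible words which do not contain $Y$ it is
\begin{equation}\label{count2}
\frac{1}{1-(d+2)t+t^2}.
\end{equation}

{\bf 2. The operators $E_j$ and $D$ are leading parts}. Let
$d=d_0<d_1<\dots<d_{d+1}$ be even integers, and
$$
G:=\langle x^{d_0},x^{d_1},\dots,x^{d_{d+1}}\rangle,\qquad \dim G=d+2 .
$$

\begin{lemma}\label{ED}
Each of $E_0,\dots,E_d,D$ is the leading part of $A_f$ for some $f\in G$.
\end{lemma}

{\bf Proof}. Apply Lemma \ref{jets} to $d_1,\dots,d_{d+1}$. We get
polynomials $f_0,\dots,f_d$ with $f_j(1+w)=w^j+O(w^{d+1})$. They vanish to
the order at least $d+2$ at $x=0$. So the leading part of $A_{f_j}$ is $E_j$.

The polynomial $f:=x^d-\sum_j\binom dj f_j$ vanishes to the order at least
$d+1$ at $x=1$, and $f=x^d+O(x^{d+2})$ at $x=0$. So the leading part of $A_f$
is $D$. The lemma is proved.

\vskip 2mm
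The operators $D$ and $E_0$ commute. This is the relation which appears in
the limit. To make up for it we need one more leading part, of length two.

\vskip 2mm
{\bf 3. The operator $Y$ is a leading part}. We identify $f\wedge g\in
\Lambda^2G$ with the polynomial $f(x)g(y)-g(x)f(y)$. For $P\in\Lambda^2G$
define $A_P$ by linearity from $A_{f\wedge g}:=[A_f,A_g]$. A commutator of a
derivation and a left multiplication is a left multiplication. Hence $A_P$ is
the sum of a left multiplication and a linear combination of the derivations
$[D_{x^{d_i}},D_{x^{d_j}}]$, $i<j$. These derivations raise the degree by at
least $2d+2$, which is greater than $d+2$. The left multiplication is by
\begin{equation}\label{Xi}
\Xi_P:=A_P(1)=P(x_1,x_2)+P(x_1-x_2,x_1)-P(x_1-x_2,x_2),\qquad x_i:=1+w_i .
\end{equation}
It is a skew-symmetric polynomial in $w_1,w_2$.

\begin{proposition}\label{surj}
Suppose that $(d_0,\dots,d_{d+1})\neq(2,4,6,8)$. Then every skew-symmetric
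polynomial in $w_1,w_2$ is congruent to some $\Xi_P$, $P\in\Lambda^2G$,
modulo the terms of degree $\geq d+3$.

In particular $Y$ is the leading part of some $A_P$.
\end{proposition}

{\bf Proof}. The second statement follows from the first one, applied to $y$,
and the remarks above. To prove the first statement we make the formal change
of variables $x_1=e^s$, $x_2=e^{s'}$. It preserves the order of vanishing and
the skew-symmetry. The sign $\equiv$ denotes congruence modulo the terms of
degree $\geq d+3$. Write $s^i\wedge s^j:=s^is'^{\,j}-s^js'^{\,i}$.

{\it A basis of $G$}. Set
$$
u_l:=d_l-d,\qquad U:=u_1\cdots u_{d+1},\qquad \Sigma:=d_0+\dots+d_{d+1}.
$$
Let $\Lambda_l(t)=\sum_i\lambda_{l,i}t^i$ be the Lagrange polynomials for the
nodes $d_0,\dots,d_{d+1}$, and
$$
F_i:=i!\sum_{l}\lambda_{l,i}\,x^{d_l},\qquad 0\leq i\leq d+1 .
$$
The sum $\sum_ld_l^m\Lambda_l(t)$ equals $t^m$ for $m\leq d+1$. For $m=d+2$
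it equals $t^{d+2}-\prod_l(t-d_l)$. Therefore
\begin{equation}\label{F}
F_i(e^s)=s^i+q_is^{d+2}+O(s^{d+3}),\qquad q:=q_{d+1}=\frac{\Sigma}{d+2}.
\end{equation}
Let $\kappa_i=i!\,\lambda_{0,i}$ be the coefficient of $x^d$ in $F_i$. Since
$d+1$ is odd, $\Lambda_0(t)=-U^{-1}\prod_{l\geq 1}(t-d_l)$. So
\begin{equation}\label{kappa}
\kappa_{d+1}=-\frac{(d+1)!}{U},\qquad \kappa_d=\frac{d!\,(\Sigma-d)}{U}.
\end{equation}

{\it Reduction to a square system}. Consider the polynomials
$$
P=\sum_{i<j\leq d+1,\ \ i+j\leq d+2}p_{i,j}\,F_i\wedge F_j\ +\
p\cdot F_2\wedge F_{d+1}.
$$
The skew-symmetric polynomials of degree $\leq d+2$ have a basis formed by
the $s^i\wedge s^j$, for the same pairs $(i,j)$ as in the sum, and one more
element $s^0\wedge s^{d+2}$. So the two spaces have the same dimension. It is
enough to show that $\Xi_P\equiv 0$ implies $P=0$.

Let $h(y)$ be the coefficient of $x^d$ in $P(x,y)$, and
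$h(e^s)=h_0+h_1s+h_2s^2+\cdots$. A term $F_i\wedge F_j$ of $P$ contributes
$\kappa_iF_j-\kappa_jF_i$ to $h$. By (\ref{F}) the numbers $h_1$ and $h_2$
are the coefficients of $F_1$ and $F_2$ in $h$.

The monomials of $P$ divisible by $x^{d+2}$ contribute to the last two terms
of (\ref{Xi}), taken together, only in the degrees $\geq d+3$. Hence
\begin{align*}
\Xi_P&\equiv P(e^s,e^{s'})+(e^s-e^{s'})^d\bigl(h(e^s)-h(e^{s'})\bigr)\\
&\equiv\sum p_{i,j}\,s^i\wedge s^j
+\Bigl(\sum_jp_{0,j}q_j\Bigr)s^0\wedge s^{d+2}
-(s'-s)^{d+1}\bigl(h_1+c\,(s+s')\bigr),
\end{align*}
where $c:=h_2+d\,h_1/2$.

{\it Solving the system}. Suppose that $\Xi_P\equiv 0$. The terms of degree
$\leq d$ give $p_{i,j}=0$ for $i+j\leq d$. The coefficients of $s'^{\,d+1}$
and $ss'^{\,d}$ give
$$
p_{0,d+1}=h_1,\qquad p_{1,d}=-(d+1)h_1 .
$$
The coefficients of $s'^{\,d+2}$ and $ss'^{\,d+1}$ give
$$
c=q\,h_1,\qquad p_{1,d+1}=-d\,c .
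$$
On the other hand, computing the coefficient of $F_1$ in $h$ we get
$$
h_1=-p_{1,d}\,\kappa_d-p_{1,d+1}\,\kappa_{d+1}=R\cdot h_1,\qquad
R:=(d+1)\kappa_d+d\,q\,\kappa_{d+1}.
$$
Using (\ref{F}), (\ref{kappa}) and $\Sigma=d(d+2)+\sum u_l$ we find
\begin{equation}\label{R}
R=\frac{(d+1)!}{u_1\cdots u_{d+1}}
\Bigl(d+\frac{2\,(u_1+\dots+u_{d+1})}{d+2}\Bigr).
\end{equation}
The right hand side is strictly decreasing in each $u_l>0$. The $u_l$ are
increasing positive even integers, so $u_l\geq 2l$. For $u_l=2l$ one has
$$
R=\frac{3d+2}{2^{d+1}}.
$$
This is $1$ for $d=2$, and less than $1$ for $d\geq 4$. So under our
assumption $R<1$, and $h_1=0$.

It follows that $c=0$ and $h_2=0$. The formula for $\Xi_P$ then shows that
all the $p_{i,j}$ vanish. So $P=p\cdot F_2\wedge F_{d+1}$ and
$h_2=-p\,\kappa_{d+1}$. Since $\kappa_{d+1}\neq 0$ we get $p=0$. The
proposition is proved.

\vskip 2mm
{\bf 4. Proof of Theorem \ref{main}}. a) We may assume that $S$ is not empty
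and, increasing $k$, that $k=\min S$. If $S$ has less than $k+1$ elements we
add to it odd integers greater than $\max(9,\max S)$. So we may assume that
$S$ has $k+1$ elements and still differs from $\{3,5,7,9\}$.

Set $d:=k-1$, and let $d_0<\dots<d_{d+1}$ be the numbers $n-1$, $n\in S$. The
generator $\s_n$ acts on $M$ by $A_{x^{n-1}}$. Let ${\cal A}_r$ be the span
of the products of $r$ operators $A_f$, $f\in G$.

By Lemma \ref{ED} and Proposition \ref{surj} the letters $E_j$ and $D$ are
leading parts of elements of ${\cal A}_1$, and $Y$ is the leading part of an
element of ${\cal A}_2$. Substituting these elements into an admissible word
of length $r$ we get an element of ${\cal A}_r$. By Proposition \ref{indep}
and Lemma \ref{lead} the resulting elements are linearly independent. So
$\dim{\cal A}_r\geq(d+2)^r$ by (\ref{count1}). Hence the words of length $r$
in the $d+2$ generators are linearly independent. It remains to apply Lemma
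\ref{free}a).

b) Here $d=2$. The same argument, applied to the admissible words without
$Y$, shows that $\dim{\cal A}_r\geq c_r$, where
$\sum c_rt^r=1/(1-4t+t^2)$, see (\ref{count2}).

Let $\mathfrak l$ be the Lie algebra with four generators and the relation
(\ref{IT}). There are surjections
$$
U(\mathfrak l)\ \lra\ U(\mathfrak d_S)\ \lra\ \oplus_r{\cal A}_r .
$$
The relation expresses $\s_9\s_3$ via lexicographically smaller words. So
$U(\mathfrak l)$ is spanned by the words with no factor $\s_9\s_3$. There are
exactly $c_r$ such words of length $r$. Therefore they form a basis, and both
surjections are isomorphisms. Since $\mathfrak l$ embeds into
$U(\mathfrak l)$, we get $\mathfrak l=\mathfrak d_S$. The theorem is proved.

\vskip 2mm
{\bf 5. Proof of Corollary \ref{cor}}. The part a) is the case $k=3$ of the
theorem.

A monomial of depth $r$ which contains a generator of weight $\geq 11$ has
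weight at least $3r+8$. So a relation of weight $w\leq 3r+6$ involves only
$\s_3,\s_5,\s_7,\s_9$. This gives b).

The space in c) is dual to the component of weight $w$ and depth $r$ of the
universal enveloping algebra of the depth graded motivic Lie algebra ([Br2],
section 4). This algebra contains $U(\mathfrak d_S)$ for $S=\{3,5,7,9\}$.
Counting the words with no factor $\s_9\s_3$ by the weight and depth we get
(\ref{series}). The corollary is proved.

\section{The Eisenstein derivations}

{\bf 1. The filtration by the powers of $[a,b]$}. Let
${\cal R}=\Q\langle a,b\rangle$ be the universal enveloping algebra of
${\mathbb L}$, and $J$ the two-sided ideal generated by $z:=[a,b]$. The Lie
algebra $[{\mathbb L},{\mathbb L}]$ is freely generated by the elements
$\ad(a)^i\ad(b)^j(z)$. So the Poincar\'e--Birkhoff--Witt theorem gives
$$
{\rm gr}^r{\cal R}:=J^r/J^{r+1}\ =\ \Q[a,b]^{\otimes(r+1)},
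$$
where $p_0zp_1\cdots zp_r$ corresponds to $p_0\otimes\dots\otimes p_r$. We
view an element of ${\rm gr}^r{\cal R}$ as a polynomial in $r+1$ points
$y_0,\dots,y_r$ of the plane.

On ${\rm gr}^r{\cal R}$ the operator $\ad(a)$ is the multiplication by the
first coordinate of $y_0-y_r$. So it is injective for $r\geq 1$. Hence
\begin{equation}\label{inj}
\eta\in J,\quad [a,\eta]\in J^m\qquad\Longrightarrow\qquad \eta\in J^m .
\end{equation}

For $\psi\in{\rm gr}\,{\cal R}$ let $\delta_\psi$ be the derivation of
${\rm gr}\,{\cal R}$ which kills $a,b$ and sends $z$ to $[\psi,z]$. Set
$\partial_\psi(g):=\delta_\psi(g)+g\psi$. Formulas (\ref{bracket}) remain
valid. If $\psi=f(\ad(a),\ad(b))(z)$, then $\partial_\psi$ is given by
(\ref{action}) with $N=1$, where $f$ is now a polynomial on the plane.

\vskip 2mm
{\bf 2. The leading terms of the Eisenstein derivations}. Set $d:=k-2$. For
$0\leq j\leq d$ let
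$$
\theta_j:=\varepsilon_0^j\bigl(\ad(a)^d(z)\bigr),\qquad
\xi_j:=\varepsilon_k^{(j)}+\ad(\theta_j).
$$
The class $\psi_j$ of $\theta_j$ in ${\rm gr}^1{\cal R}$ is a non zero
multiple of $\ad(a)^{d-j}\ad(b)^j(z)$.

\begin{lemma}\label{xi}
The derivation $\xi_j$ sends $a,b$ to $J^2$, and $J^r$ to $J^{r+1}$. The
induced derivation of degree one of ${\rm gr}\,{\cal R}$ is
$\delta_{\psi_j}$.
\end{lemma}

{\bf Proof}. One has $\xi_j(z)=[\theta_j,z]\in J^2$. So it is enough to show
that $\xi_j(a),\xi_j(b)\in J^2$.

By the definitions $\xi_0(a)=0$. Thus $[a,\xi_0(b)]=\xi_0(z)\in J^2$. The
element $\xi_0(b)$ is a Lie polynomial of degree $\geq 2$, and so lies in
$J$. By (\ref{inj}) it lies in $J^2$. Finally
$\xi_j=\ad(\varepsilon_0)^j(\xi_0)$, and $\varepsilon_0$ preserves both $J^2$
and the span of $a,b$. The lemma follows.

\begin{lemma}\label{ellfree}
The elements $\psi_0,\dots,\psi_d$ freely generate a free Lie algebra under
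the bracket (\ref{bracket}).
\end{lemma}

{\bf Proof}. Make in (\ref{action}) the substitution
$$
y_0=(1,0),\qquad y_i=(0,-w_i)\quad(i\geq 1).
$$
Then $y_0-y_1=(1,w_1)$ and $y_{i-1}-y_i=(0,w_i-w_{i-1})$ for $i\geq 2$. So,
up to non zero factors, the operators $\partial_{\psi_j}$ induce on $M$ the
operators
$$
E_0,\ E_1,\ \dots,\ E_{d-1},\ E_d+D
$$
from s.\ 3.1. Suppose that $\sum_{j<d}E_jg_j+(E_d+D)g=0$, where
$g_j,g\in M_r$. Then $Dg$ has degree at most $d$ in $w_1$. So $Dg$ is
independent of $w_1$: this follows from Lemma \ref{top} if $r\geq 1$, while
$Dg=0$ if $r=0$. The coefficient of $w_1^d$ gives $g=0$, and then all the
$g_j$ vanish. It remains to apply Lemma \ref{free}.

\vskip 2mm
{\bf 3. Proof of Theorem \ref{ell}}. Let $Q$ be a Lie polynomial such that
$Q(\varepsilon_k^{(0)},\dots,\varepsilon_k^{(d)})=0$. All these derivations
have degree $k$. So we may assume that $Q$ is homogeneous of a degree
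$r\geq 1$.

The inner derivations form an ideal. Hence $Q(\xi_0,\dots,\xi_d)=\ad(\eta)$,
where $\eta\in{\mathbb L}$ has degree $rk$, and so lies in $J$. By Lemma
\ref{xi} this derivation sends $a$ to $J^{r+1}$. So $\eta\in J^{r+1}$ by
(\ref{inj}), and $[\eta,z]\in J^{r+2}$.

Let $\psi\in{\rm gr}^r{\cal R}$ be the value of $Q$ on $\psi_0,\dots,\psi_d$
for the bracket (\ref{bracket}). By Lemma \ref{xi} the class of $[\eta,z]$ in
${\rm gr}^{r+1}{\cal R}$ is $\delta_\psi(z)=[\psi,z]$. So $[\psi,z]=0$, that
is
$$
\psi(y_0,\dots,y_r)=\psi(y_1,\dots,y_{r+1}).
$$
This forces the polynomial $\psi$ to be constant. It is homogeneous of degree
$rd>0$, so $\psi=0$. By Lemma \ref{ellfree} we get $Q=0$. The theorem is
proved.

\vskip 3mm \noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[BK]}] Broadhurst D.J., Kreimer D.: {\it Association of multiple zeta
values with positive knots via Feynman diagrams up to 9 loops}. Phys. Lett.
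B 393 (1997), 403--412.
\item[{[Br1]}] Brown F.: {\it Mixed Tate motives over $\Z$}. Ann. of Math.
175 (2012), 949--976.
\item[{[Br2]}] Brown F.: {\it Depth-graded motivic multiple zeta values}.
Compositio Math. 157 (2021), 529--572.
\item[{[Br3]}] Brown F.: {\it Zeta elements in depth 3 and the fundamental
Lie algebra of the infinitesimal Tate curve}. Forum Math. Sigma 5 (2017).
\item[{[D]}] Deligne P.: {\it Le groupe fondamental unipotent motivique de
${\mathbb G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}. Publ. Math. IHES 112 (2010),
101--141.
\item[{[DG]}] Deligne P., Goncharov A.B.: {\it Groupes fondamentaux
motiviques de Tate mixte}. Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.
\item[{[GKZ]}] Gangl H., Kaneko M., Zagier D.: {\it Double zeta values and
modular forms}. In: Automorphic forms and zeta functions, World Scientific,
2006, 71--106.
\item[{[G1]}] Goncharov A.B.: {\it Multiple polylogarithms and mixed Tate
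motives}. arXiv:math/0103059.
\item[{[G2]}] Goncharov A.B.: {\it The dihedral Lie algebras and Galois
symmetries of $\pi_1^{(l)}({\mathbb P}^1-(\{0,\infty\}\cup\mu_N))$}. Duke
Math. J. 110 (2001), 397--487.
\item[{[G3]}] Goncharov A.B.: {\it Galois symmetries of fundamental groupoids
and noncommutative geometry}. Duke Math. J. 128 (2005), 209--284.
\item[{[HM]}] Hain R., Matsumoto M.: {\it Universal mixed elliptic motives}.
J. Inst. Math. Jussieu 19 (2020), 663--766.
\item[{[H]}] Hirose M.: {\it Mixed Tate motives and cyclotomic multiple zeta
values of level $2^n$ or $3^n$}. arXiv:2408.15975.
\item[{[Ih]}] Ihara Y.: {\it Some arithmetic aspects of Galois actions in the
pro-$p$ fundamental group of ${\mathbb P}^1-\{0,1,\infty\}$}. Proc. Sympos.
Pure Math. 70, AMS, 2002, 247--273.
\item[{[P]}] Pollack A.: {\it Relations between derivations arising from
modular forms}. Undergraduate thesis, Duke University, 2009.
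\item[{[S]}] Schneps L.: {\it On the Poisson bracket on the free Lie algebra
in two generators}. J. Lie Theory 16 (2006), 19--37.
\item[{[Ta]}] Tasaka K.: {\it On linear relations among totally odd multiple
zeta values related to period polynomials}. Kyushu J. Math. 70 (2016), 1--28.
\item[{[Ts]}] Tsunogai H.: {\it On some derivations of Lie algebras related
to Galois representations}. Publ. RIMS 31 (1995), 113--134.
\end{itemize}

\end{document}
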